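# A short proof of Gevirtz's theorem on boundary limits of quasi-Hencky–Prandtl functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gevirtz proved that a $K$-quasi-Hencky–Prandtl function on a $C^2$ Jordan domain has nontangential limits outside a boundary set of Hausdorff dimension at most $\tau(K)<1$. We give a short, self-contained proof based on the inequality $\int\varphi|\nabla\theta|\le\sqrt2\int|\nabla\varphi|$. The proof also gives unrestricted limits, applies to $C^1$ domains, and yields $\tau(K)=1-1/(1500K)$.

## 1. Introduction

Let $\theta$ be a real, locally Lipschitz function on a domain $G\subset\mathbb C$, and put
$$e_1=e^{i\theta},\qquad e_2=ie^{i\theta}.$$
The integral curves of $e_k$ are the *$k$-characteristics*, and their subarcs are *$k$-arcs*. A *characteristic quadrilateral* is a Jordan domain with closure in $G$ whose boundary consists of four arcs, alternately 1-arcs and 2-arcs. For $K\ge1$, the function $\theta$ is *$K$-quasi-HP* if
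$$|\theta(b)-\theta(a)|\le K\,|\theta(d)-\theta(c)| \tag{1}$$
whenever $ab$ and $cd$ are opposite sides of a characteristic quadrilateral. This is Definition 2.1 of [G2].

### Known results

The Main Theorem 2.2 of Gevirtz [G2] is the following.

> There is $\tau(K)<1$ such that every $K$-quasi-HP function on a Jordan domain with $C^2$ boundary has nontangential limits outside a boundary set of Hausdorff dimension at most $\tau(K)$.

Gevirtz deduces the same statement for solutions of a class of genuinely nonlinear $2\times2$ hyperbolic systems. By a separate construction he shows that the exceptional set can have positive dimension. In [G2, §6] he asks whether the word "nontangential" is necessary.

His proof is the only one I know. It uses about thirty auxiliary statements, including length and area bounds for characteristics and a theory of "extended characteristics" that touch the boundary. It ends with a long case analysis of nested characteristics.

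In related work, [G1] studies boundary values of homeomorphisms with constant principal strains. Talamini [T] proves that bounded entropy solutions of genuinely nonlinear $2\times2$ conservation laws have strong traces. Those traces are averaged limits at almost every point, so that result does not give the theorem above.

### What is new

A domain has *$C^1$ boundary* if near each boundary point it is, in suitable Cartesian coordinates, the region above a $C^1$ graph.

**Theorem.** *Let $\theta$ be $K$-quasi-HP on a domain $G$ with $C^1$ boundary. Then the finite limit*
$$\lim_{G\ni z\to p}\theta(z)$$
*exists for all $p\in\partial G$ outside a set of Hausdorff dimension at most $1-\dfrac1{1500K}$.*

This contains Gevirtz's theorem and shows that "nontangential" can be dropped. I do not claim that the exponent is sharp. The main contribution is the proof, which has three steps.

1. The sign of the curvature of one family of characteristics is constant along the other family. One integration by parts therefore bounds the integral of $|\nabla\theta|$ over a region by a multiple of its perimeter (§3).
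2. Suppose $\int|\nabla\theta|\,ds$ is small on a single segment above a boundary point. Then one family of characteristics stays steep all the way down to the boundary, and limits exist nearby with countably many exceptions (§§4–5).
3. Every other boundary point uses a definite amount of $\int|\nabla\theta|$ at every scale. By step 1, such points form a set of dimension less than 1 (§6).

No result of [G2] is used, but three ideas come from there:

- the sign observation that opens the proof of Lemma 1;
- the use of (1) to carry angle bounds along characteristics;
- the countability of fans of characteristics, which is the model for Lemma 4.

The iteration in step 3 is Widman's hole-filling trick [W].

## 2. Conventions

We use only the basic theory of Lipschitz ordinary differential equations, Rademacher's theorem, and the Lipschitz change of variables formula (see [EG] for the last two).

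Condition (1) is preserved when the domain and its characteristics are moved by a similarity. It is also preserved when a multiple of $\pi/2$ is added to $\theta$, which at most exchanges the two families.

We write $D_k=e_k\cdot\nabla$. At *every* point we set
$$|\nabla\theta|(z)=\limsup_{w\to z}\frac{|\theta(w)-\theta(z)|}{|w-z|}.$$
This is a locally bounded Borel function. It equals the length of the gradient wherever $\theta$ is differentiable, hence almost everywhere.

Every point $z_0\in G$ has a *grid chart*. This is a neighbourhood with continuous coordinates $(\xi,\eta)$, ranging over an open rectangle, in which 1-arcs are horizontal and directed to the right, and 2-arcs are vertical.

To construct one, take axes at $z_0$ along $e_1(z_0)$ and $e_2(z_0)$. Near $z_0$, the 1-arc through $(0,\eta)$ is a graph over the first axis, and the 2-arc through $(\xi,0)$ is a graph over the second. Both have slope at most $1/2$ in absolute value. By the contraction principle they meet in exactly one point, which we label $(\xi,\eta)$. Compact subrectangles of a grid chart correspond to characteristic quadrilaterals.

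## 3. The integral inequality

**Lemma 1.** *For every Lipschitz function $\varphi\ge0$ with compact support in $G$,*
$$\int\varphi\,|\nabla\theta|\,dA\le\sqrt2\int|\nabla\varphi|\,dA .$$

*Proof.* In a grid chart, fix $\xi<\xi'$. By (1), the continuous function $\eta\mapsto\theta(\xi',\eta)-\theta(\xi,\eta)$ vanishes either everywhere or nowhere. So its sign does not depend on $\eta$.

Put $\sigma(z)=1$ if $\theta\ge\theta(z)$ on some initial arc of the forward 1-characteristic from $z$, and $\sigma(z)=-1$ otherwise. In a chart, $\{\sigma=1\}$ is a countable union of relatively closed sets, so $\sigma$ is Borel. By the first paragraph, $\sigma$ is constant along 2-characteristics. Wherever $\theta$ is differentiable,
$$\sigma D_1\theta=|D_1\theta| .$$

Let $\Phi_t$ be the flow of the Lipschitz field $V=\varphi e_2$, extended by zero. It is bi-Lipschitz and fixes every point outside $\operatorname{supp}\varphi$. It moves points along 2-characteristics, so $\sigma\circ\Phi_t=\sigma$. Changing variables gives, for small $t>0$,
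$$\int_{\operatorname{supp}\varphi}\sigma\,\frac{\det D\Phi_t-1}{t}\,dA=0 .$$
As $t\to0$, the maps $V_t=(\Phi_t-\mathrm{id})/t$ converge uniformly to $V$. They are uniformly Lipschitz by Gronwall's inequality. Hence
$$\frac{\det D\Phi_t-1}{t}=\operatorname{div}V_t+t\det DV_t\longrightarrow\operatorname{div}V\quad\text{weak}^*\text{ in }L^\infty,$$
and so $\int\sigma\operatorname{div}V\,dA=0$.

Since $e_2=(-\sin\theta,\cos\theta)$, we have $\operatorname{div}V=D_2\varphi-\varphi D_1\theta$ almost everywhere. Therefore
$$\int\varphi\,|D_1\theta|\,dA=\int\sigma D_2\varphi\,dA\le\int|D_2\varphi|\,dA .$$
Applying this to $\theta+\pi/2$ gives the same inequality with the indices exchanged. Add the two inequalities, and use $|\nabla\theta|\le|D_1\theta|+|D_2\theta|$ and $|D_1\varphi|+|D_2\varphi|\le\sqrt2\,|\nabla\varphi|$. ∎

## 4. Beneath a quiet segment

Call a compact horizontal segment $S\subset G$ *quiet* if
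$$K\int_S|\nabla\theta|\,ds\le\frac1{10}.$$
Fix a quiet segment $S$. After adding a multiple of $\pi/2$ to $\theta$, we may assume that
$$|\theta|\le\frac\pi4+\frac1{10}<\frac\pi3-\frac1{10}\qquad\text{on }S. \tag{2}$$

For $z$ on or below the line containing $S$, let $T(z)$ be the closed triangle with lowest vertex $z$, two sides of slopes $\pm\frac12$, and top side on that line. If $z$ is on the line, then $T(z)=\{z\}$. Let
$$U=\{z:\ T(z)\subset G\text{ and the top of }T(z)\text{ lies in }S\}.$$
If $w\in T(z)$, then $T(w)\subset T(z)$. In particular $T(z)\subset U$ for every $z\in U$.

Call $z\in U$ *tame* if $|\theta|\le\pi/3$ on $T(z)$. In that case $e_2$ points upward on $T(z)$, and the 2-characteristics there solve
$$dx/dy=-\tan\theta,\qquad\text{where }|\tan\theta|\le\sqrt3<2 . \tag{3}$$
So the forward 2-characteristic from a tame point $z$ stays in $T(z)$ until it reaches $S$. Let $h(z)\in S$ be the point where it arrives.

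**Lemma 2.** *If a 1-arc with endpoints $z_0,z_1$ consists of tame points, then*
$$|\theta(z_1)-\theta(z_0)|\le K\int_{[h(z_0),h(z_1)]}|\nabla\theta|\,ds\le\frac1{10}.$$

*Proof.* Parametrize the arc by $\gamma$ with $\gamma'=e_1$, and let $u(t)=\operatorname{Re}h(\gamma(t))$. The right side of (3) is Lipschitz on the compact set $\bigcup_tT(\gamma(t))$, so $u$ is Lipschitz. Also $u$ is increasing, because $\gamma$ crosses the solution curves of (3) from left to right and distinct solution curves do not meet.

Fix $t$. For small $\delta>0$ put
$$a=\gamma(t),\qquad b=\gamma(t+\delta),\qquad c=h(a).$$
In a grid chart at $c$, the 1-arc through $c$ meets the 2-arc through $h(b)$ at a point $d$, and $d\to c$ as $\delta\to0$.

If $a\ne c$, the 2-arcs $ac$ and $bd$ are neighbouring disjoint graphs over the $y$-axis. Together with the short 1-arcs $ab$ and $cd$ they bound a thin characteristic quadrilateral, so (1) holds. If $a=c$, then $b=d$ and (1) is trivial.

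Let $s$ and $s'$ be the signed lengths of the arcs from $c$ to $d$ and from $d$ to $h(b)$. By continuity of $\theta$,
$$h(b)-c=s\,\big(e_1(c)+o(1)\big)+s'\big(e_2(c)+o(1)\big).$$
Since $e_1(c)\perp e_2(c)$, it follows that $|d-c|\le|s|\le(1+o(1))\,|h(b)-c|$. Thus (1) gives
$$|\theta(b)-\theta(a)|\le K\big(|\nabla\theta|(c)+o(1)\big)\big(u(t+\delta)-u(t)\big).$$
Hence
$$|(\theta\circ\gamma)'(t)|\le K\,|\nabla\theta|\big(h(\gamma(t))\big)\,u'(t)$$
for almost every $t$. Integrate in $t$ and substitute $x=u(t)$. ∎

**Lemma 3.** *Every point of $U$ is tame.*

*Proof.* Suppose $w\in U$ is not tame. Let $z$ be a highest point of the compact set $T(w)\cap\{|\theta|\ge\pi/3\}$. By (2), $z\notin S$. We have $|\theta|<\pi/3$ on $T(z)\setminus\{z\}$, so $|\theta(z)|=\pi/3$ and every point of $T(z)$ is tame.

Follow the 1-characteristic from $z$ in the upward direction. It enters $T(z)$. As long as it remains there, Lemma 2 keeps $\theta$ within $\frac1{10}$ of $\theta(z)=\pm\pi/3$. The curve therefore rises with slope greater than 1 in absolute value. It cannot leave through the sides of $T(z)$, so it reaches $S$. At the point of arrival $|\theta|\ge\frac\pi3-\frac1{10}$, contradicting (2). ∎

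This argument follows a 1-characteristic only after it has become steep. That is why characteristics tangent to the boundary need no separate study.

## 5. Limits near good points

Fix a point of $\partial G$. After a similarity we may assume that this point is $0$ and that, in the square $(-100,100)^2$, the domain $G$ coincides with $\{y>g(x)\}$, where
$$g\in C^1,\qquad g(0)=0,\qquad|g'|\le\tfrac16 .$$
Everything below takes place in this square. Write $p(x)=x+ig(x)$. Countably many arcs of the form $p((-1,1))$, each in its own coordinates, cover $\partial G$. So it suffices to prove the Theorem on this arc.

For $|x_0|<1$ and $0<r<2$, let $S(x_0,r)$ be the horizontal segment of length $6r$ centred at $p(x_0)+ir$. Its points $x+iy$ satisfy
$$|x-x_0|\le3r,\qquad \frac r2\le y-g(x)\le\frac{3r}2 . \tag{4}$$
Call $x_0$ *good* if $S(x_0,r)$ is quiet for some $r\in(0,2)$.

Suppose $x_0$ is good, and apply §4 to a quiet segment $S=S(x_0,r)$. Let $z\in G$ be close to $p(x_0)$. Then $T(z)\subset G$, because its sides are steeper than the graph of $g$. Its top has length close to $4r$ and centre close to that of $S$, so it lies in $S$. Hence there is an open disc $\Delta_0$ about $p(x_0)$ with $\Delta_0\cap G\subset U$.

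By Lemma 3, on $\Delta_0\cap G$ the map $h$ is defined and $|\theta|\le\pi/3$. Let $J\subset\Delta_0$ be an open arc of $\partial G$ containing $p(x_0)$.

**Lemma 4.** *Both $h$ and $\theta$ have finite limits at all but countably many points of $J$.*

*Proof.* **Limits of $h$.** Let $p,p'\in J$ with $\operatorname{Re}p<\operatorname{Re}p'$. Since $|g'|\le\frac16$, points $z,z'\in G$ close to $p,p'$ satisfy
$$\operatorname{Re}(z'-z)>2\,|\operatorname{Im}(z'-z)| .$$
By (3), at height $\max(\operatorname{Im}z,\operatorname{Im}z')$ the 2-arc from $z$ lies to the left of the 2-arc from $z'$. These arcs cannot meet, so $\operatorname{Re}h(z)<\operatorname{Re}h(z')$. Consequently the open intervals
$$\Big(\liminf_{z\to p}\operatorname{Re}h(z),\ \limsup_{z\to p}\operatorname{Re}h(z)\Big),\qquad p\in J,$$
are pairwise disjoint. All but countably many of them are therefore empty.

**Limits of $\theta$.** Let $v=\tan\theta$ be the slope of the 1-characteristics, so $|v|\le\sqrt3$. For rational $\beta$, let $Z_\beta$ be the set of points of $J$ at which $\beta$ is a cluster value of $v$. A subset of an arc has only countably many points that are isolated in it from one side. So it suffices to prove the following claim.

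> If $h$ has a limit at $p\in J$ and $v$ does not, then for some rational $\beta$ the point $p$ belongs to $Z_\beta$ and is isolated in $Z_\beta$ from one side.

The point $p$ has arbitrarily small neighbourhoods that meet $G$ in connected sets. So the cluster values of $v$ at $p$ fill a nondegenerate interval. Let $m$ be the slope of $\partial G$ at $p$. Reflection in a vertical line changes the signs of $v$ and $m$. After such a reflection if necessary, there are cluster values $\alpha,\beta$, with $\beta$ rational, and an $\varepsilon>0$ such that
$$m+3\varepsilon<\alpha,\qquad\alpha+5\varepsilon<\beta .$$

Choose a disc $\Delta\subset\Delta_0$ centred at $p$ so small that:

- $g'<m+\varepsilon$ on the projection of $\Delta$ to the $x$-axis;
- $v$ varies by less than $\varepsilon$ on every 1-arc in $\Delta\cap G$.

The second condition can be met by Lemma 2, because $h$ has a limit at $p$.

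Take a 1-characteristic that starts at a point of $\Delta\cap G$ where $v>\alpha-\varepsilon$, and follow it to the right. Within $\Delta$ its slope exceeds $\alpha-2\varepsilon>g'$. So its height above $\partial G$ increases, and it continues in $G$ until it leaves $\Delta$.

Now suppose $p'\in Z_\beta$ lies to the right of $p$, and $\delta=|p'-p|$ is small. Choose $z\in G$ with
$$|z-p|<\delta,\qquad\operatorname{Re}z<\operatorname{Re}p',\qquad|v(z)-\alpha|<\varepsilon .$$
The 1-characteristic $C$ from $z$ passes strictly above $p'$. So we can choose $z'\in G$ vertically below $C$ with
$$|z'-p'|<\delta,\qquad|v(z')-\beta|<\varepsilon .$$
The vertical distance from $z'$ to $C$ is at most $9\delta$, since $|z-z'|<3\delta$ and $|v|<2$.

Within $\Delta$, the slope of $C$ is less than $\alpha+2\varepsilon$, and the slope of the 1-characteristic $C'$ from $z'$ is greater than $\beta-2\varepsilon$. These slopes differ by more than $\varepsilon$. If $\delta$ is small enough, both curves stay in $\Delta$ for a horizontal distance $9\delta/\varepsilon$ beyond $z'$. Then $C'$ meets $C$, which contradicts uniqueness for the equation $dy/dx=v$.

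Thus $p\in Z_\beta$ is isolated in $Z_\beta$ from the right. ∎

Countably many of the arcs $J$ cover all points $p(x_0)$ with $x_0$ good. Hence $\theta$ has a finite limit at all but countably many of these points.

## 6. Counting the remaining points

Let $E$ be the set of points of $(-1,1)$ that are not good. The map $x\mapsto p(x)$ is Lipschitz, so the next lemma completes the proof of the Theorem.

**Lemma 5.** $\dim_HE\le1-\dfrac1{1500K}$.

*Proof.* Assume $E\ne\emptyset$, and let $\mu$ be the measure $|\nabla\theta|\,dA$ on $G$. For an open interval $I\subset(-50,50)$ and $0<s\le3$, we have
$$\mu\{x+iy:\ x\in I,\ 0<y-g(x)<s\}\le3\,(|I|+s). \tag{5}$$
To see this, apply Lemma 1 to $\varphi=\chi(x)\,\psi(y-g(x))$, where $\chi$ and $\psi$ are trapezoidal cutoffs increasing to the indicators of $I$ and $(0,s)$. These satisfy
$$\int|\nabla\varphi|\,dA\le2s+2|I|\sqrt{37/36},$$
and $2\sqrt2\sqrt{37/36}<3$.

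For $0<s\le3$ define
$$\Omega(s)=\{x+iy:\ \operatorname{dist}(x,E)<2s,\ \ 0<y-g(x)<s\},\qquad M(s)=\mu(\Omega(s)).$$
The sets $\Omega(s)$ increase with $s$, and $M(3)\le3(14+3)=51$ by (5).

Fix $0<r\le1$. Let $x_1,\dots,x_N$, with $N=N(r)$, be a maximal set of points of $E$ whose mutual distances exceed $12r$. Every point of $E$ is within $12r$ of some $x_j$. So $\Omega(r/2)$ is covered by $N$ sets of the type in (5), with $|I|=26r$ and $s=r/2$. This gives
$$M(r/2)\le80\,Nr. \tag{6}$$

By (4), the sets
$$W_j=\bigcup_{r<\rho<2r}S(x_j,\rho)$$
are pairwise disjoint and lie in $\Omega(3r)\setminus\Omega(r/2)$. None of the segments $S(x_j,\rho)$ is quiet, so $\mu(W_j)\ge r/(10K)$ by Fubini's theorem. Hence
$$M(3r)-M(r/2)\ge\frac{Nr}{10K}. \tag{7}$$

Put $\kappa=1/(1500K)$. Combining (6) and (7),
$$M(3r)\ge\Big(1+\frac1{800K}\Big)M(r/2)\ge6^{\kappa}M(r/2).$$
The last step uses $\log\big(1+\frac1{800K}\big)\ge\frac1{801K}$ and $\log6<1.8$.

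Take $r_n=6^{-n}$, so that $r_n/2=3r_{n+1}$. Iteration gives $M(3r_n)\le51\,r_n^{\kappa}$, and then (7) gives
$$N(r_n)\le510\,K\,r_n^{\kappa-1}.$$
For every $n$, the set $E$ is covered by $N(r_n)$ intervals of length $24r_n$. Therefore $\dim_HE\le1-\kappa$. ∎

## 7. Hyperbolic systems

The same proof gives Corollary 4.2 of [G2], again with unrestricted limits.

**Corollary.** *Let $\theta_1\in C^1(\mathbb R^2)$ satisfy $0<A\le|\partial\theta_1/\partial R_k|\le B$ for $k=1,2$. Let $G$ be a domain with $C^1$ boundary. Let $R=(R_1,R_2)$ be locally Lipschitz on $G$, with $R_k$ constant along the $k$-characteristics of $\theta=\theta_1\circ R$. Then $R$ has a finite limit at every point of $\partial G$ outside a set of Hausdorff dimension at most $1-A/(1500B)$.*

*Proof.* Let $ab$ and $cd$ be opposite sides of a characteristic quadrilateral. One component of $R$ is constant on each of these sides. The other component has the same increment on both, because it is constant on each of the two remaining sides. By the mean value theorem, (1) holds with $K=B/A$.

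By Lemmas 4 and 5, it suffices to consider a point $p$ of one of the arcs $J$ at which both $h$ and $\theta$ have limits. One component, say $R_j$, is constant along the arcs from $z$ to $h(z)$. So $R_j=R_j\circ h$ has a limit at $p$. For the other component $R_k$, the mean value theorem gives
$$A\,|R_k(z)-R_k(w)|\le|\theta(z)-\theta(w)|+B\,|R_j(z)-R_j(w)| .$$
By the Cauchy criterion, $R_k$ also has a limit at $p$. ∎

## References

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[G1] J. Gevirtz, *Boundary values and the transformation problem for constant principal strain mappings*, Int. J. Math. Math. Sci. 2003, no. 12, 739–776.

[G2] J. Gevirtz, *Boundary behavior of solutions of a class of genuinely nonlinear hyperbolic systems*, arXiv:math/0703294 (2007).

[T] L. Talamini, *Strong traces for solutions of $2\times2$ nonlinear hyperbolic systems*, arXiv:2606.23497 (2026).

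[W] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
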